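\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title{\textbf{A Global Attractor Theorem for Warm Inflation Initialization: Handoff from Any Temperature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the slow-roll steady state of warm inflation is a global attractor of the coupled Friedmann, Klein-Gordon and radiation equations. The dissipation coefficient $\Gamma(\phi,T)$ may be any function whose temperature exponent lies in a closed subinterval of $(-4,4)$, the window previously established for linear stability. The proof uses an explicit Lyapunov function that serves all such coefficients at once. For any positive initial temperature and any initial velocity, a solution that stays in the slow-roll range of the potential locks onto the steady state, with bounds uniform from weak to strong dissipation. The number of e-folds required has the optimal leading behavior, and the remaining dependence on the initial data decays exponentially. When $\Gamma$ increases with temperature and the field is not initially moving uphill, a hot start cannot undershoot the steady-state temperature by more than a factor $e^{-1/2}$ in the slow-roll limit, and this constant is sharp. An inherited thermal bath therefore initializes warm inflation even if dissipation switches off at low temperature.
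\end{abstract}

\section{Introduction}
In warm inflation \cite{Berera:1995,Berera:2009}, the accelerated expansion of the early universe \cite{Guth:1981} proceeds in a radiation bath that the inflaton replenishes through a friction coefficient $\Gamma(\phi,T)$. Predictions are computed on a steady state in which this heating balances the redshift. Since the friction itself depends on the bath, one must explain how that state is reached. Das and Ansari \cite{Das:2026} recently proposed that a conformal boundary supplies a finite initial radiation density. For $\Gamma\propto T^3$, weak dissipation and a small initial velocity, they argued qualitatively that the system then joins the steady state.

Several earlier results bear on this handoff. Moss and Xiong \cite{Moss:2008} showed that the steady state is linearly stable when $c=\partial\ln\Gamma/\partial\ln T$ satisfies $|c|<4$. For power-law friction, Berghaus, Graham and Kaplan \cite{Berghaus:2020} and DeRocco, Graham and Kalia \cite{DeRocco:2021} estimated that the steady-state temperature $T_*$ is reached in about a Hubble time from below, and in about $\ln(T_0/T_*)$ e-folds from a higher temperature $T_0$. Their estimates keep either the heating or the redshift term, and the first puts the field near its terminal velocity. Global phase-space analyses exist for temperature-independent friction \cite{Oliveira:1998,Li:2018}, including a rigorous one for monomial potentials \cite{Alho:2022}, and for a constant ratio $\Gamma/H$ \cite{Biswas:2025}. We know of no nonlinear convergence theorem for general temperature-dependent friction, which is the case in which the initialization problem arises.

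In this work, we prove such a theorem throughout the Moss-Xiong window. We keep the inertia of the field, the full Friedmann equation and the drift of the steady state, and we allow any strength of dissipation. We then bound the field range used by the handoff, find the sharp lower bound on the temperature after a hot start, and show that the initial data are forgotten exponentially. Our Lyapunov function is of the relative-entropy type familiar from population dynamics \cite{Goh:1977}, and treating slow drift as a perturbation of a Lyapunov inequality is a standard method \cite{Khalil:2002}. The new ingredient is a function of this type that works for every admissible $\Gamma$.

\section{The Steady State and Its Lyapunov Function}
We consider a flat, homogeneous universe. The field lies in a compact interval $I$ on which the potential is $C^2$, with $V>0$ and $V_{,\phi}>0$. In terms of the downhill velocity $u=-\dot\phi$, the equations of motion are
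\begin{equation}
3M_p^2H^2=\tfrac12u^2+V+\rho,\qquad
\dot u=V_{,\phi}-(3H+\Gamma)u,\qquad
\dot\rho=-4H\rho+\Gamma u^2, \label{eq:system}
\end{equation}
where $H>0$ and $\rho=\pi^2g_{\rm eff}T^4/30$ with constant $g_{\rm eff}$. We write $N=\int_0^tH\,dt$, and a subscript $0$ marks initial values.

\textbf{Assumption 1 (Thermal Window):} For $T>0$, the coefficient $\Gamma$ is positive and $C^1$, and for some $m\in(0,\tfrac12]$,
\begin{equation}
-4+8m\le c(\phi,T)\le4-4m .
\end{equation}
Every closed subinterval of $(-4,4)$ is covered by some $m$. The choice $m=\frac14$ covers $-2\le c\le3$. The exponent may vary and may change sign.

The total energy density in Eq.~(\ref{eq:system}) does not increase, and $\rho\ge\rho_0e^{-4N}$. A solution with $T_0>0$ therefore exists until $\phi$ leaves $I$. All statements below refer to that period.

At each $\phi$, the steady state is defined by
\begin{equation}
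3M_p^2H_*^2=V,\qquad(3H_*+\Gamma_*)u_*=V_{,\phi},\qquad4H_*\rho_*=\Gamma_*u_*^2, \label{eq:steady}
\end{equation}
where $\Gamma_*=\Gamma(\phi,T_*)$. Eliminating $u_*$ fixes the value of $\rho(3H_*+\Gamma)^2/\Gamma$. The logarithmic derivative of this expression with respect to $\rho$ is at least $1-|c|/4\ge m$. Hence the steady state exists, is unique, and is $C^1$ in $\phi$. We set
\begin{equation}
Q=\frac{\Gamma_*}{3H_*},\qquad p=\frac1{1+Q},\qquad q=\frac Q{1+Q},\qquad d\sigma=-\frac{H_*}{u_*}\,d\phi .
\end{equation}
Thus $p+q=1$ and $\rho_*=\frac34Qu_*^2$. The coordinate $\sigma$ measures field range in slow-roll e-folds.

\textbf{Assumption 2 (Slow Roll):} On $I$, the drift rates
\begin{equation}
\delta_H=-\frac{d\ln H_*}{d\sigma},\qquad\delta_u=\frac{d\ln u_*}{d\sigma},\qquad\delta_\rho=\frac{d\ln\rho_*}{d\sigma}
\end{equation}
are at most $\delta$ in absolute value.

This follows from the usual slow-roll conditions. Let $\epsilon=\frac12M_p^2(V_{,\phi}/V)^2$, $\eta=M_p^2V_{,\phi\phi}/V$ and $\beta=M_p^2V_{,\phi}\Gamma_{,\phi}/(V\Gamma)$, evaluated on the steady state. Differentiating Eq.~(\ref{eq:steady}) as in \cite{Moss:2008} gives
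\begin{equation}
\delta_H=p\epsilon,\qquad
\delta_\rho=p\,\frac{(1+2p)\epsilon+(2q-1)\beta-2\eta}{1+(2q-1)c_*/4},\qquad
\delta_u=p(p\epsilon+q\beta-\eta)-\frac{qc_*}4\delta_\rho .
\end{equation}
Assumption 2 therefore holds whenever $\epsilon,|\eta|,|\beta|\le m\delta(1+Q)/7$.

We measure each quantity against its steady-state value at the current $\phi$:
\begin{equation}
x=\frac u{u_*}=1+\xi,\qquad r=\frac\rho{\rho_*},\qquad g=\frac\Gamma{\Gamma_*},\qquad h=\frac H{H_*}\ge1 .
\end{equation}
A prime denotes $d/d\tau$, where $d\tau=H_*dt$. Then $N'=h$ and $\sigma'=x$, and Eq.~(\ref{eq:system}) becomes, without approximation,
\begin{align}
x'&=3\left[1+Q-(h+Qg)x\right]-\delta_ux^2, \label{eq:x}\\
r'&=4\left(gx^2-hr\right)-\delta_\rho xr, \label{eq:r}\\
h^2&=1+\delta_H\left(\tfrac13px^2+\tfrac12qr\right). \label{eq:h}
\end{align}
Write $w=r^m$ and $R=r^{1-m}$. Our Lyapunov function is
\begin{equation}
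\cL=(u-u_*)^2+\rho_*\psi(r),\qquad\psi(r)=r-1-\frac{w-1}m . \label{eq:lyap}
\end{equation}
Since $(r^m-1)/m$ increases with $m$ and $m\le\frac12$, we have
\begin{equation}
(\sqrt r-1)^2\le\psi\le r-1+\frac1m,\qquad r\le2\psi+2 . \label{eq:psi}
\end{equation}
So $\cL$ vanishes only on the steady state, and it remains finite as $T\to0$. Its dimensionless form is
\begin{equation}
L=\frac{\cL}S=\tfrac13p\xi^2+\tfrac14q\psi,\qquad S=3u_*^2+4\rho_* .
\end{equation}

\textbf{Theorem 1 (Dissipation Identity):} \textit{Under Assumptions 1 and 2, every solution satisfies}
\begin{equation}
\frac{\cL'}S=-\cD-(h-1)B+E,\qquad B=2px\xi+q(r-w), \label{eq:identity}
\end{equation}
\textit{where the functions $\cD$ and $E$, given in the proof, obey}
\begin{equation}
\cD\ge4mL,\qquad|E|\le\frac\delta{2m}\left(\cD+\sqrt{\cD}\right). \label{eq:DE}
\end{equation}
\textit{In the frozen system, where $H$, $V_{,\phi}$ and the function $\Gamma(T)$ are held fixed, $\cL\le\cL_0e^{-4mN}$ for all initial data and all $Q>0$.}

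\textit{Proof.} We have $d\psi/dr=1-1/R$ and
\begin{equation}
r\frac{d\psi}{dr}=r-w=\psi+\frac{1-m}m(w-1). \label{eq:rpsi}
\end{equation}
Differentiating Eq.~(\ref{eq:lyap}) along Eq.~(\ref{eq:system}) then gives Eq.~(\ref{eq:identity}), with $\cD=2p\xi^2+qD$ and
\begin{align}
D&=-2\xi(1-gx)-\left(1-\frac1R\right)(gx^2-r),\\
E&=-\frac23p\,\delta_u\,x\xi-\frac{1-m}{4m}\,q\,\delta_\rho\,x(w-1).
\end{align}
The term $E$ collects the derivatives of $u_*$ and $\rho_*$. Completing the square in $x$ and using $r=wR$, we obtain
\begin{equation}
D=A(x-\hat x)^2+\frac{(R-g)(Rg-1)}{g(1+R)}+P, \label{eq:square}
\end{equation}
where
\begin{equation}
A=\frac{g(1+R)}R,\qquad\hat x=\frac{R(1+g)}{g(1+R)},\qquad P=(R-1)(w-1).
\end{equation}
Integrating Assumption 1 from $T_*$ to $T$ shows that $g$ lies between $R$ and $w/R$, and hence between $R$ and $1/R$. All three terms in Eq.~(\ref{eq:square}) are therefore non-negative. By the weighted arithmetic-geometric mean inequality,
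\[
P-m\psi=(1-m)r+m-r^{1-m}\ge0 .
\]
Thus $D\ge m\psi$, and $\cD\ge4mL$.

To control $E$, let $K=\max(1,R/w)\le1+r$. The range of $g$ gives $A\ge1/K$ and places $\hat x$ between $1$ and $R$. Hence
\[
|\xi|\le\sqrt{KD}+|R-1| .
\]
We also have
\[
K|w-1|\le|R-1|\le\frac Km|w-1| .
\]
The left inequality holds because $R\le w$ for $r\le1$ and $R\ge w$ for $r\ge1$. The right one is the mean value theorem for $R=w^{(1-m)/m}$. It follows that $K(w-1)^2\le P$ and $(R-1)^2\le KP/m$. Since $P\le D$,
\begin{equation}
(w-1)^2\le D,\qquad|\xi|\,|w-1|\le2D,\qquad\xi^2\le\frac{4(1+r)}mD . \label{eq:coercive}
\end{equation}
Using $|x|\le1+|\xi|$ and $2m\le1$, we find
\[
|E|\le\frac\delta{2m}\left[p\left(2\xi^2+\sqrt{2\xi^2}\right)+q\left(D+\sqrt D\right)\right].
\]
Concavity of the square root gives Eq.~(\ref{eq:DE}). In the frozen system $h=1$ and $E=0$, which proves the last claim. \hfill$\square$

\section{Global Capture and the Kinematic Handoff}
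We now treat the full system, in which radiation or kinetic energy may initially exceed the potential by any factor. Fix $\nu\in[2,4)$ and let $\rho_{\min}=\min_I\rho_*$. The letter $C$ denotes positive constants that depend only on $m$ and $\nu$ and may change from line to line. In particular, they do not depend on $Q$ or on the initial data.

\textbf{Theorem 2 (Global Handoff):} \textit{There is $\delta_0(m,\nu)>0$ with the following property. Let Assumptions 1 and 2 hold with $\delta\le\delta_0$. Take any $\phi_0\in I$, any $\dot\phi_0\in\mathbb R$ and any $T_0>0$, and set}
\begin{equation}
N_h=\frac1\nu\ln\left(1+\frac{\cL_0}{\rho_{\min}}\right). \label{eq:Nh}
\end{equation}
\textit{Then for $N\ge N_h+C$, and for as long as the field remains in $I$,}
\begin{equation}
\left|\frac u{u_*}-1\right|+\left|\frac T{T_*}-1\right|\le C\left(e^{-m(N-N_h)}+\delta\right),\qquad-\frac{\dot H}{H^2}\le C\delta . \label{eq:main}
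\end{equation}
\textit{If $T_0\le T_*(\phi_0)$ and $|\dot\phi_0|\le u_*(\phi_0)$, the same holds with $N_h=0$, however small $T_0$ is.}

\textit{Proof.} We first bring the solution into a region of bounded $L$ and show that it stays there. Because $L$ gives little weight to the temperature at small $Q$, and to the velocity at large $Q$, we then estimate these two separately. We decrease $\delta_0$ as needed.

\textit{Step 1: capture.} Let $\bar\nu=(\nu+4)/2$. The functions $\psi$, $P$ and $r-w$ are bounded for bounded $r$, and each is asymptotic to $r$ as $r\to\infty$. Also $2x\xi\ge\frac43\xi^2-\frac32$. Since $\bar\nu<4$, there is a constant $\ell(m,\nu)\ge1/m$ such that
\[
\cD\ge\bar\nu L\quad\text{and}\quad B\ge\bar\nu L\qquad\text{whenever }L\ge\ell .
\]
In this region $\cD\ge1$, so $|E|\le\delta\cD/m$. Theorem 1 gives
\[
\cL'\le-(1-\delta/m)\bar\nu\cL-(h-1)\bar\nu\cL\le-\nu h\cL .
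\]
Let $N_c$ be the first time at which $L\le\ell$. Up to that time, $\cL\le\cL_0e^{-\nu N}\le\rho_{\min}e^{\nu(N_h-N)}$. Both $L$ and $\psi$ are at most $\cL/\rho_{\min}$. Together with Eq.~(\ref{eq:psi}), this yields
\begin{equation}
N_c\le N_h,\qquad|w(N_c)-1|\le2e^{\nu m(N_h-N_c)} . \label{eq:capture}
\end{equation}
For the data in the last sentence of the theorem, $L_0\le1/m$ and $|w_0-1|\le1$. In that case Eq.~(\ref{eq:capture}) holds with $N_c=N_h=0$.

\textit{Step 2: trapping.} Suppose $L\le\ell$, and put $y=|w-1|$. Then $px^2\le C$ and $qr\le C$, so $h\le1+C\delta\le\frac32$ by Eq.~(\ref{eq:h}). If $p\ge\frac12$, then $\xi$ is bounded and $\xi^2\le\cD$. If $q\ge\frac12$, then $r$ is bounded and Eq.~(\ref{eq:coercive}) gives $\xi^2\le C\cD$. In both cases,
\begin{equation}
\xi^2\le C\cD,\qquad|\xi|y\le C(|\xi|+y),\qquad|x|L\le L+|\xi|\sqrt{\ell L}\le C\cD . \label{eq:inside}
\end{equation}
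Equations (\ref{eq:rpsi}) and (\ref{eq:coercive}) also give $B\ge-2p|\xi|-qy/m\ge-C\sqrt{\cD}$. Since $S'/S=(2p\delta_u+q\delta_\rho)x$, Theorem 1 implies
\[
L'\le-\cD+C\delta\left(\cD+\sqrt{\cD}\right)\le-\tfrac34\cD+C\delta^2 .
\]
Dividing by $h$, we obtain
\begin{equation}
\frac{dL}{dN}\le-\tfrac12\cD+C\delta^2\le-2mL+C\delta^2 . \label{eq:trap}
\end{equation}
The right side is negative at $L=\ell$, so the solution stays in $L\le\ell$ after $N_c$. There $-\dot H/H^2=\delta_H(px^2+qr)/h^2\le C\delta$, as claimed.

Let $f_c(N)=e^{-m(N-N_c)}+\delta$. Integrating Eq.~(\ref{eq:trap}) gives first $L\le Cf_c^2$ and then $\int_N^{N+1}\cD\,d\tilde N\le Cf_c(N)^2$. By Eq.~(\ref{eq:inside}) and the Cauchy-Schwarz inequality,
\begin{equation}
\int_N^{N+1}\left(|\xi|+\xi^2\right)d\tilde N\le Cf_c(N),\qquad N\ge N_c . \label{eq:average}
\end{equation}
The integrals are cut off if the field leaves $I$.

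\textit{Step 3: temperature.} Equation (\ref{eq:r}) gives
\[
w'=m\left[4(g/R)x^2-(4h+\delta_\rho x)w\right].
\]
We have $g/R\le1$ when $w>1$, and $g/R\ge1$ when $w<1$. Hence, almost everywhere after $N_c$,
\[
y'\le-4my+4m|x^2-1|+C\delta(1+|\xi|)(1+y).
\]
Using Eq.~(\ref{eq:inside}), $h\le1+C\delta$ and $\nu<4$, this becomes
\[
\frac{dy}{dN}\le-\nu my+C\left(|\xi|+\xi^2+\delta\right).
\]
We integrate from $N_c$ and apply Eq.~(\ref{eq:average}) on successive unit intervals. Since $\nu\ge2$, the resulting geometric sum is at most $Cf_c(N)$. With Eq.~(\ref{eq:capture}), we conclude that for $N\ge N_h$,
\begin{equation}
y\le Cf,\qquad f(N)=e^{-m(N-N_h)}+\delta .
\end{equation}
From some $N_2=N_h+C$ onward, $y$ is therefore small enough that $g\ge\frac23$ and $|g-1|+|T/T_*-1|\le Cf$.

\textit{Step 4: velocity.} Equation (\ref{eq:x}) can be written as
\[
\xi'=-3(h+Qg)\xi-3(h-1)-3Q(g-1)-\delta_ux^2 .
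\]
For $N\ge N_2$ we have $x^2\le C(1+Q)$, so $|\xi|'\le(1+Q)(-2|\xi|+C_1f)$ for some $C_1(m,\nu)$. Moreover, $L\le\ell$ implies $1+Q\ge\xi^2/(3\ell)$. Whenever $|\xi|\ge C_1f$, it follows that
\[
\frac{d|\xi|}{dN}\le-\frac23\max\left(|\xi|,\frac{|\xi|^3}{3\ell}\right).
\]
Since $f\le2$, the cubic term gives $|\xi(N_2+1)|\le\max(2C_1,\frac32\sqrt\ell)$, whatever the value of $\xi(N_2)$. Choose $C_2(m,\nu)\ge C_1$ so that $|\xi|\le C_2f$ at $N_2+1$. Because $\frac23>m$ and $df/dN\ge-mf$, the linear term prevents $|\xi|$ from crossing $C_2f$ afterwards. \hfill$\square$

Neither the window nor the e-fold count can be improved in general. The Jacobian of the frozen system at $x=r=1$ has determinant $3[4(1+Q)+(Q-1)c]$ \cite{Moss:2008}. The steady state is thus a saddle for $c>4$ at small $Q$, and for $c<-4$ at large $Q$. The coefficient $1/\nu$ in Eq.~(\ref{eq:Nh}) can be taken arbitrarily close to $\frac14$, and the bound $\rho\ge\rho_0e^{-4N}$ excludes any value below $\frac14$. Theorem 2 thereby confirms, for the full system, the scalings estimated in \cite{Berghaus:2020,DeRocco:2021}.

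A field thrown fast enough can leave $I$ before it is captured. For a gentle release we can exclude this, with a bound that is independent of the initial temperature.

\textbf{Corollary (Field Range of the Handoff):} \textit{Suppose in addition that $c\ge0$ and $0\le u_0\le u_*(\phi_0)$. For every $T_0>0$, Eq.~(\ref{eq:main}) holds with a value of $N_h$ for which the field has advanced, by the time $N_h+C$, no more than}
\begin{equation}
\Delta\sigma=\frac1\nu\ln\frac{V(\phi_0)}{\rho_{\min}}+C . \label{eq:range}
\end{equation}
\textit{If $I$ extends further than this downhill of $\phi_0$, the handoff takes place inside $I$.}

\textit{Proof.} We have $x\ge0$ throughout, because $x'>0$ at $x=0$. After capture, Eq.~(\ref{eq:average}) gives
\begin{equation}
\Delta\sigma\le(1+C\delta)\Delta N+C \label{eq:advance}
\end{equation}
on any interval. This settles the case $T_0\le T_*$, where $N_c=N_h=0$.

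Let $T_0>T_*$. While $r\ge1$ we have $g\ge1$, so $x'\le-3\delta+\delta(1+\delta)^2<0$ at $x=1+\delta$. Hence $x\le1+\delta$ until $r$ first reaches $1$. At such a time $L\le\frac13$, so capture has already occurred. Equation (\ref{eq:advance}) therefore holds from the start.

If $z=\rho/V$ initially exceeds $1$, we first follow the solution until $z=1$. During this stage $r\ge2/\delta$, so $w$ is large and
\[
(\ln z)'=\frac{4gx^2}r-4h+2\delta_Hx\le\frac{4x^2}w+2\delta x-4h\le-2h\le-2\sqrt z .
\]
Thus $(z^{-1/2})'\ge1$. The stage lasts $\Delta\tau\le1$ and costs $\Delta\sigma\le1+\delta$, however large $T_0$ is.

At the first time with $z\le1$ we have $\cL\le CV(\phi_0)$. We apply Theorem 2 from that time and use Eq.~(\ref{eq:advance}). Applying it with a slightly larger $\nu$ absorbs the factor $1+C\delta$. \hfill$\square$

\section{The Thermal Floor and Loss of Memory}
Under Assumption 1, an arbitrarily faint bath is enough to start warm inflation. A physical dissipation law, however, holds only while the plasma thermalizes faster than the universe expands \cite{DeRocco:2021}. If $\Gamma$ vanishes below some threshold, a bath that falls below it redshifts forever. Even a hot start is at risk, since the bath may cool past $T_*$ before the field has gained speed. The next theorem bounds this undershoot.

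\textbf{Theorem 3 (Thermal Floor):} \textit{Fix $0<\theta_{\rm f}<e^{-1/2}$. Let $T_*(\phi)$ be a branch of solutions of Eq.~(\ref{eq:steady}) that obeys Assumption 2. Suppose that for $T\ge\theta_{\rm f}T_*(\phi)$ the coefficient $\Gamma$ is positive and $C^1$, with $0\le c\le4-4m$. At lower temperatures, assume only $\Gamma\ge0$. If $\delta$ is small enough, depending only on $m$ and $\theta_{\rm f}$, then every solution with $T_0\ge T_*(\phi_0)$ and $u_0\ge0$ satisfies}
\begin{equation}
T>\theta_{\rm f}\,T_*(\phi)
\end{equation}
\textit{for as long as $\phi\in I$. For $\theta_{\rm f}=\frac12$, it suffices that $\delta\le m/10$. No constant larger than $e^{-1/2}$ works for all $m$.}

\textit{Proof.} As before, $x\ge0$. Suppose that $\theta=T/T_*$ first reaches $\theta_{\rm f}$ at $\tau_2$. Place the origin of $\tau$ at the last earlier time with $\theta=1$. On $[0,\tau_2]$ we have $r\le1$ and $R\le g\le1$.

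When $x\le1$, Eq.~(\ref{eq:h}) gives $h\le1+\delta/4$, and Eq.~(\ref{eq:x}) gives $x'\ge3(1-\delta-x)$. By comparison,
\begin{equation}
x\ge(1-\delta)\left(1-e^{-3\tau}\right). \label{eq:xlower}
\end{equation}
For any $x\ge0$ we have $h\le1+\delta(x^2/6+1/4)$, so $h+\delta x/4\le1+\delta(1+x^2)$. Equation (\ref{eq:r}) then implies
\begin{equation}
(\ln\theta)'\ge\left(\theta^{-4m}-\delta\right)x^2-(1+\delta). \label{eq:theta}
\end{equation}
Choose $\theta_1\in(\theta_{\rm f}e^{1/2},1)$, and take $\delta$ so small that
\begin{equation}
\left(\theta_1^{-4m}-\delta\right)(1-\delta)^2\ge1+\delta,\qquad\theta_1e^{-(1+\delta)/2}>\theta_{\rm f} . \label{eq:small}
\end{equation}
Let $\tau_1$ be the last time before $\tau_2$ with $\theta=\theta_1$. Integrating Eq.~(\ref{eq:theta}) over $[\tau_1,\tau_2]$ with the help of Eq.~(\ref{eq:xlower}), we find
\[
\ln\frac{\theta_{\rm f}}{\theta_1}\ge-(1+\delta)\int_0^\infty\left(2e^{-3\tau}-e^{-6\tau}\right)d\tau=-\frac{1+\delta}2 .
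\]
This contradicts Eq.~(\ref{eq:small}). For $\theta_{\rm f}=\frac12$, take $\theta_1=\frac78$. Then $\theta_1^{-4m}\ge1+m/2$, and both conditions in Eq.~(\ref{eq:small}) hold for $\delta\le m/10$.

For sharpness, take a linear potential and $\Gamma\propto T^{4-4m}$, and release the field from rest at $T_0=T_*$. Send $\delta\to0$ by letting $M_p\to\infty$ at fixed $H_*(\phi_0)$, $V_{,\phi}$ and $\Gamma(T)$. Then send $Q\to0$ and $m\to0$. On bounded $\tau$ intervals the solution converges to that of
\[
x'=3(1-x),\qquad(\ln\theta)'=x^2-1,\qquad x(0)=0,\quad\theta(0)=1,
\]
for which $\theta$ decreases to $e^{-1/2}$. Any higher floor is therefore crossed for some fixed $m$ and $Q$ and arbitrarily small $\delta$. \hfill$\square$

The proofs of Theorems 1 and 2 and of the Corollary use $\Gamma$ only at temperatures between $T$ and $T_*$. They consequently apply to the solutions of Theorem 3. For small $\delta$, a hot start reaches the steady state provided the dissipation law holds down to $T_*/2$, whatever happens below that temperature.

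The term of order $\delta$ in Eq.~(\ref{eq:main}) allows for the usual corrections to slow roll. It could in principle conceal a lasting dependence on the initial data. We now show that it does not.

\textbf{Theorem 4 (Loss of Memory):} \textit{In the setting of Theorem 2 or Theorem 3, with $\delta$ small enough, take two solutions of the same model. Follow each from its own time $N_h+C$, and suppose that both have passed this time on reaching $\sigma_1$. At equal field values with $\sigma\ge\sigma_1$,}
\begin{equation}
|x_1-x_2|+|r_1-r_2|\le Ce^{-m^2(\sigma-\sigma_1)} .
\end{equation}

\textit{Proof.} Let $\zeta(m)>0$ be small. By Theorem 2, after enlarging $C$ and reducing $\delta_0\le\zeta$, both solutions stay in the box $|x-1|,|r-1|\le\zeta$. There $\sigma$ is a valid time variable, and
\[
\frac{dx}{d\sigma}=3\left[\frac{1+Q}x-h-Qg\right]-\delta_ux,\qquad
\frac{dr}{d\sigma}=4\left[gx-\frac{hr}x\right]-\delta_\rho r .
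\]
Put $X=x_1-x_2$ and $Y=r_1-r_2$, and average the Jacobian over the segment joining the two solutions. Since $\partial_xh=O(\delta)$ and $\partial_rh=O(\delta Q)$, we obtain
\begin{align}
dX/d\sigma&=-3(1+Q)[1+O(\zeta)]X-3Q[\gamma+O(\zeta)]Y, \label{eq:X}\\
dY/d\sigma&=[8+O(\zeta)]X-[4(1-\gamma)+O(\zeta)]Y .
\end{align}
Here $\gamma$ is the average of $c/4$, so $m\le1-\gamma\le2(1-m)$. The errors are uniform in $Q$. Define
\[
W=\frac{8X^2}{3(Q+m)}+Y^2,\qquad s=q+mp\le1,\qquad n=q(1-\gamma)+mp .
\]
Because $|d\ln Q/d\sigma|=|\delta_\rho-2\delta_u|\le3\delta$, we have
\[
\frac12\frac{dW}{d\sigma}=-\frac{8X^2}s-4(1-\gamma)Y^2+\frac{8n}sXY+O(\zeta)\left(\frac{X^2}s+Y^2\right).
\]
The Cauchy-Schwarz inequality gives
\[
n^2\le s\left[q(1-\gamma)^2+mp\right]\le2(1-m)(1-\gamma)s .
\]
The cross term is therefore at most $\sqrt{1-m}\le1-m/2$ times $8X^2/s+4(1-\gamma)Y^2$. For small $\zeta$, it follows that
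\[
\frac{dW}{d\sigma}\le-\frac m2\left(\frac{8X^2}s+4mY^2\right)\le-2m^2W .
\]
Hence $|Y|\le C_3e^{-m^2(\sigma-\sigma_1)}$ for some $C_3(m)\ge1$. Equation (\ref{eq:X}) gives $d|X|/d\sigma\le(1+Q)(-2|X|+4|Y|)$, so $|X|$ cannot cross $4C_3e^{-m^2(\sigma-\sigma_1)}$. \hfill$\square$

We finally return to the conformal boundary of \cite{Das:2026}, which we use only as a source of initial data. There $\Gamma=C_\alpha T^3/M_p^2$, so $m=\frac14$, and $\rho_0\gg V$ implies $T_0>T_*$. For a field released from rest in a slow-roll region, all the results above apply, whatever density the boundary supplies. Whether the resulting state is warm is a separate matter. Equation (\ref{eq:steady}) gives
\begin{equation}
\frac{T_*}{H_*}=\frac{15\,C_\alpha\,\epsilon}{\pi^2g_{\rm eff}(1+Q)^2},
\end{equation}
in agreement with the weak-dissipation scaling found in \cite{DeRocco:2021}. For the choice $C_\alpha\sim1$ made in \cite{Das:2026}, this ratio is much smaller than one. A warm attractor, with $T_*>H_*$, requires $C_\alpha\gtrsim g_{\rm eff}/\epsilon$. Our bounds are uniform in the coupling and so cover this regime.

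\section{Conclusion}
We have shown that the window $|c|<4$, in which the steady state of warm inflation was known to be linearly stable, is also a window of global nonlinear attraction. Any solution with positive temperature that remains in the slow-roll range is captured, at any strength of dissipation, and its dependence on the initial data then decays exponentially.

For friction that grows with temperature, the results also identify what an inherited bath achieves. In the slow-roll limit it keeps the temperature above $e^{-1/2}T_*$, so the handoff never depends on the dissipation law at much lower temperatures. For a gentle release, the handoff uses at most about $\frac14\ln(V/\rho_{\min})$ slow-roll e-folds of field range, plus a constant, however hot the start.

These statements concern the homogeneous equations (\ref{eq:system}), with a temperature-independent potential and a thermalized bath. Apart from the explicit condition in Theorem 3, we have not evaluated the slow-roll thresholds or the constants $C$. Thermalization from the vacuum \cite{DeRocco:2021,Berghaus:2026} and the evolution of inhomogeneous perturbations require separate treatment.

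\end{document}
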